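\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\avec}{\mathbf{a}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\Svec}{\mathbf{S}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sch}{\mathrm{s}}
\newcommand{\LLT}{\mathrm{G}}
\newcommand{\chrom}{\mathrm{X}}
\newcommand{\hchrom}{\hat{\mathrm{X}}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
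\newcommand{\hI}{\hat{\mathcal{I}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ed}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Alt}{Alt}

\title[Circular LLT polynomials and prime parking functions]
{Circular LLT polynomials, chromatic quasisymmetric functions and prime parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Panova attached an LLT polynomial and a chromatic quasisymmetric
function to every circular unit arc digraph. When there is no directed cycle, the two
are related by a plethystic identity of Carlsson and Mellit, and otherwise this identity
fails. We find the identity which holds in general. The correction is given by prime
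parking functions on the color classes.

We also give a combinatorial power-sum expansion of every circular unicellular LLT
polynomial, without shifting $q$. The normalized coefficients lie in $\setN[q]$ and
dominate the chromatic ones, as conjectured by Alexandersson and Panova.

Finally, we prove their conjecture that $\LLT_\avec(\xvec;q+1)-\chrom_\avec(\xvec;q)$ is
Schur-positive for all unit interval graphs, and its specialization at $q=1$ for all
circular unit arc digraphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stanley's chromatic symmetric function \cite{Sta95} enumerates the proper colorings of a
graph, and Shareshian and Wachs \cite{SW16} refined it by a parameter $q$ which records
ascents. If the graph is a unit interval graph and improper colorings are admitted as
well, the same sum is a unicellular LLT polynomial \cite{LLT97}. Alexandersson and
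Panova \cite{AP18} carried both constructions over to \emph{circular unit arc digraphs}
$\Gamma_\avec$, the chromatic half being found independently by Ellzey \cite{Ell16}.
They noticed that the resulting symmetric functions $\chrom_\avec$ and $\LLT_\avec$ share
many features, and called this the \emph{mirror correspondence}. They established it in
the $\ee$-basis for paths, cycles and complete graphs, and in the $\pp$-basis for unit
interval graphs.

Much has since been learned about each side separately. For unit interval graphs,
$\LLT_\avec(\xvec;q+1)$ is $\ee$-positive by \cite{DAd20,AS22}, while
$\chrom_\avec(\xvec;q)$ is $\ee$-positive for real $q>0$ by \cite{Hik24} and
coefficientwise by \cite{Ope26}. In the circular setting, Alexandersson and Dai
\cite{AD26} found a positive $\ee$-expansion of $\LLT_\avec(\xvec;q+1)$, and Vailaya
\cite{Vai26} proved that $\chrom_\avec(\xvec;1)$ is $\ee$-positive.

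\medskip

This paper is about the link between the two sides. For a graph with $n$ vertices, put
\[
 \hchrom_\avec(\xvec;q)\coloneqq(q-1)^{-n}\,\LLT_\avec[(q-1)\xvec;q],
\]
where the bracket replaces each $\pp_k$ by $(q^k-1)\pp_k$, and write
\[
 \omega\chrom_\avec=\sum_{\lambda\vdash n}c_{\avec,\lambda}(q)\frac{\pp_\lambda}{z_\lambda},
 \qquad
 \omega\hchrom_\avec=\sum_{\lambda\vdash n}\hat c_{\avec,\lambda}(q)\frac{\pp_\lambda}{z_\lambda}.
\]
Carlsson and Mellit \cite{CM18} proved that $\hchrom_\avec=\chrom_\avec$ for unit interval
graphs. The power-sum theorem in \cite[Sec.~6.1]{AP18} is deduced from this identity and
a formula of Athanasiadis \cite{Ath15}. The identity fails for graphs with cycles. For
those, \cite[Sec.~6.3]{AP18} expresses one coefficient of the double-complete graph by
parking functions, and the following is conjectured for every $\avec$
\cite[Secs.~6.2 and~7]{AP18}.
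\begin{enumerate}
\item[(A)] Both $\hat c_{\avec,\lambda}$ and $\hat c_{\avec,\lambda}-c_{\avec,\lambda}$ lie
in $\setN[q]$, and $\hat c_{\avec,\lambda}$ is unimodal.
\item[(B)] The difference $\LLT_\avec(\xvec;q+1)-\chrom_\avec(\xvec;q)$ is Schur-positive.
\end{enumerate}

Our results are as follows.
\begin{itemize}
\item We extend both power-sum theorems of \cite{AP18} to all circular unit arc digraphs
and all partitions. By Theorem~\ref{thm:psum},
\[
 \omega\LLT_\avec(\xvec;q)=\sum_{\lambda\vdash n}(q-1)^{n-\ell(\lambda)}\,
 b_{\avec,\lambda}(q)\frac{\pp_\lambda}{z_\lambda},
\]
where $b_{\avec,\lambda}\in\setN[q]$ enumerates tuples of rooted parking functions. The
closest earlier result is the $\pp$-positivity of $\omega\LLT_\avec(\xvec;q+1)$, due to
Alexandersson and Sulzgruber \cite{AS21}. It gives the weaker positivity of
$b_{\avec,\lambda}$ in powers of $q-1$.

\item We prove a circular Carlsson--Mellit identity, Theorem~\ref{thm:pleth}. It expresses
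$\hchrom_\avec$ as a signed sum over colorings in which each color class is either
independent or carries a prime parking function.

\item In Theorem~\ref{thm:compare} we show that $c_{\avec,\lambda}$ is a subsum of a positive
formula for $\hat c_{\avec,\lambda}$. This proves both positivity statements in (A) for all
$\avec$ and $\lambda$.

\item We prove (B) for all unit interval graphs, in a sharper form
(Theorem~\ref{thm:schur}). For graphs with cycles we prove it at $q=1$
(Theorem~\ref{thm:schurcirc}).
\end{itemize}
We do not prove the unimodality in (A), nor the coefficientwise form of (B) for graphs
with cycles.

\begin{remark}
Several of our tools are classical. Parking functions on digraphs are those of Postnikov
and Shapiro \cite{PS04}. Prime parking functions are due to Gessel
\cite[Ex.~5.49(f)]{Sta99}. A version for undirected graphs was studied by Selig and Zhu
\cite{SZ25}, who observe that prime decompositions need not be unique. Our main new
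ingredient, Proposition~\ref{prop:tops}, says that on circular unit arc digraphs the
prime factors behave like the pieces of a heap, so that the inversion arguments of
Cartier--Foata \cite{CF69} and Viennot \cite{Vie86} apply. Heaps and noncommutative
variables have been used for chromatic functions in \cite{BN20,Hwa24}. An extension of the
Carlsson--Mellit identity to a different family, indexed by annular webs, appears in
\cite{OY26}.
\end{remark}

\section{The setup: circular digraphs, colorings and a twisted product}

We write $\setN=\{0,1,2,\dotsc\}$, $V=\{1,\dotsc,n\}$ and $[k]_q=(q^k-1)/(q-1)$. Notation
for symmetric functions follows \cite{Sta99}.

\subsection{Graphs and colorings}

\begin{definition}[\cite{AP18}]
A \emph{circular area sequence} is a sequence $\avec=(a_1,\dotsc,a_n)$ of integers with
$0\le a_i\le n-1$ and $a_{i+1}\ge a_i-1$, indices being read modulo $n$. The
\emph{circular unit arc digraph} $\Gamma_\avec$ has vertex set $V$ and edges $i\to i+j$ for
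$1\le j\le a_i$. It is a \emph{unit interval graph} if $a_n=0$.
\end{definition}

We fix $\Gamma=\Gamma_\avec$ throughout. Two vertices are \emph{adjacent} if they are joined
by an edge in at least one direction. If $u\to w$ and $v$ lies strictly between $u$ and $w$
in the cyclic order, then $u\to v\to w$. It follows that every induced subgraph $\Gamma[S]$
is again a circular unit arc digraph, and that the following properties hold.
\begin{enumerate}
\item[(C1)] Two distinct out-neighbors of a vertex are adjacent, and so are two distinct
in-neighbors.
\item[(C2)] Let $|S|\ge2$, and let $v^+$ be the cyclic successor of $v$ in $S$. If
$u\in S\setminus\{v\}$ and $u\to v^+$, then $u\to v$.
\item[(C3)] If $\Gamma[S]$ contains a directed cycle, then it is strongly connected.
\end{enumerate}
For (C3), note that some edge of the cycle passes over the gap between $v$ and $v^+$, so
that $v\to v^+$ for all $v\in S$.

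A \emph{coloring} of $S$ is a map $F\colon S\to\{1,2,\dotsc\}$. Let
$\xvec^F=\prod_{v\in S}x_{F(v)}$, and let $\asc(F)$ be the number of edges $u\to v$ of
$\Gamma[S]$ with $F(u)<F(v)$. The coloring is \emph{proper} if its color classes are
independent sets. Put
\[
 \LLT_S=\sum_{F}q^{\asc(F)}\xvec^F,
 \qquad
 \chrom_S=\sum_{F\text{ proper}}q^{\asc(F)}\xvec^F .
\]
Both functions are symmetric \cite[Secs.~2.2 and~3.1]{AP18}. We set
$\hchrom_S=(q-1)^{-|S|}\LLT_S[(q-1)\xvec;q]$. For $S=V$ these are the functions
$\LLT_\avec$, $\chrom_\avec$ and $\hchrom_\avec$.

\subsection{An algebra of vertex sets}

Let $\ed ST$ be the number of edges from $S$ to $T$, and abbreviate $\ed{\{u\}}T$ to
$\ed uT$. Let $\mathscr Y$ be the $\setQ(q)$-algebra with basis $\{y_S:S\subseteq V\}$ and
product
\[
 y_Sy_T=\begin{cases}q^{\ed ST}y_{S\cup T}&\text{if }S\cap T=\emptyset,\\
 0&\text{otherwise.}\end{cases}
\]
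It is associative, graded by $|S|$, and has unit $y_\emptyset$. The variables
$t,x_1,x_2,\dotsc$ commute with everything. Define
\[
 \cA(t)=\sum_{S}t^{|S|}y_S,
 \qquad
 \cI(t)=\sum_{S\text{ independent}}t^{|S|}y_S .
\]
Listing the color classes of a coloring in order gives
\begin{equation}\label{eq:products}
 \sum_S\LLT_S\,y_S=\cA(x_1)\cA(x_2)\dotsm,
 \qquad
 \sum_S\chrom_S\,y_S=\cI(x_1)\cI(x_2)\dotsm.
\end{equation}
Since all $\LLT_S$ are symmetric, $\cA(x_1)\cA(x_2)=\cA(x_2)\cA(x_1)$. Thus the coefficients
of $\cA(t)$ commute with each other. The same holds for $\cI(t)$, and for
\[
 \hI(t)\coloneqq\cA\Bigl(\frac{t}{q-1}\Bigr)^{-1}\cA\Bigl(\frac{qt}{q-1}\Bigr).
\]
If $\cU$ is one of these three series, define $\pi_k(\cU)\in\mathscr Y$, homogeneous of
degree $k$, by
\[
 \log\cU(t)=\sum_{k\ge1}(-1)^{k-1}\pi_k(\cU)\frac{t^k}{k},
\]
and let $\pi_\lambda(\cU)=\pi_{\lambda_1}(\cU)\pi_{\lambda_2}(\cU)\dotsm$. By commutativity,
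the usual rules for logarithms and their derivatives apply. In particular,
\begin{equation}\label{eq:pihat}
 \pi_k(\hI)=\frac{q^k-1}{(q-1)^k}\,\pi_k(\cA).
\end{equation}

The next lemma is an instance of the method of Fomin and Greene \cite{FG98}.

\begin{lemma}\label{lem:cauchy}
For $\cU\in\{\cA,\cI,\hI\}$ we have
\[
 \omega\prod_{i\ge1}\cU(x_i)=\sum_\lambda\pi_\lambda(\cU)\frac{\pp_\lambda}{z_\lambda}.
\]
Moreover $\sum_S\hchrom_S\,y_S=\prod_i\hI(x_i)$. Hence
$c_{\avec,\lambda}=[y_V]\pi_\lambda(\cI)$ and $\hat c_{\avec,\lambda}=[y_V]\pi_\lambda(\hI)$.
\end{lemma}
\begin{proof}
The product equals $\exp\sum_k(-1)^{k-1}\pi_k(\cU)\pp_k/k$. Applying $\omega$ removes the
signs, and expanding the exponential gives the first claim. By \eqref{eq:pihat}, passing
from $\cA$ to $\hI$ multiplies $\pp_k$ by $(q^k-1)/(q-1)^k$. This substitution sends
$\LLT_S$ to $\hchrom_S$.
\end{proof}

Let $\OP_\lambda$ be the set of ordered set partitions $\Svec=(S_1,\dotsc,S_\ell)$ of $V$
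with $|S_i|=\lambda_i$, and put $\asc(\Svec)=\sum_{i<j}\ed{S_i}{S_j}$. For any scalars
$u_S$,
\begin{equation}\label{eq:extract}
 [y_V]\prod_{i=1}^{\ell}\Bigl(\sum_{|S|=\lambda_i}u_Sy_S\Bigr)
 =\sum_{\Svec\in\OP_\lambda}q^{\asc(\Svec)}u_{S_1}\dotsm u_{S_\ell}.
\end{equation}

\section{Parking functions on graphs with cycles}

\subsection{Configurations and tails}

A \emph{configuration} on $S\subseteq V$ is a map $f\colon S\to\setN$. Let
$|f|=\sum_vf(v)$ and $\wt(f)=q^{|f|}t^{|S|}y_S$. Given configurations $g$ and $h$ on
disjoint sets $U$ and $T$, define $g*h$ on $U\cup T$ by
\[
 (g*h)(u)=\begin{cases}g(u)+\ed uT&\text{if }u\in U,\\ h(u)&\text{if }u\in T.\end{cases}
\]
This product is associative, and $\wt(g*h)=\wt(g)\wt(h)$.

A set $T\subseteq S$ is a \emph{tail} of $f$ if $f(u)\ge\ed uT$ for all $u\in S\setminus T$.
Equivalently, $f=g*f|_T$ for some configuration $g$, which is then unique. The sets
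$\emptyset$ and $S$ are tails. Since $\ed uT$ is increasing in $T$, we have:
\begin{enumerate}
\item[(T1)] The intersection of two tails is a tail.
\item[(T2)] A subset of a tail $T$ is a tail of $f$ if and only if it is a tail of $f|_T$.
\end{enumerate}

\begin{definition}\label{def:pf}
Let $f$ be a configuration on $S$.
\begin{itemize}
\item It is a \emph{parking function} if every nonempty $U\subseteq S$ contains a vertex $u$
with $f(u)\le\ed u{S\setminus U}$.
\item It is \emph{prime} if $S\neq\emptyset$, $f$ is a parking function, and its only tails
are $\emptyset$ and $S$.
\item For $r\in S$, the pair $(f,r)$ is a \emph{rooted parking function} if $f(r)=0$ and
every nonempty $U\subseteq S\setminus\{r\}$ contains a vertex $u$ with
$f(u)<\ed u{S\setminus U}$. The second condition says that $S$ is the only tail
containing $r$.
\end{itemize}
We write
\[
 W_S(q)=\sum_{f\text{ prime on }S}q^{|f|},
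 \qquad
 R_S(q)=\sum_{(f,r)\text{ rooted on }S}q^{|f|}.
\]
\end{definition}

Taking $U=S$ shows that a parking function on a nonempty set has a zero. The only prime
on $\{v\}$ is therefore the zero function, denoted $0_v$. If $|S|\ge2$, then $f$ is prime
if and only if it has no tails besides $\emptyset$ and $S$, that is,
\begin{equation}\label{eq:prime}
 \text{every nonempty $U\subsetneq S$ contains a vertex $u$ with } f(u)<\ed u{S\setminus U}.
\end{equation}
Indeed, \eqref{eq:prime} with $|U|=|S|-1$ produces a zero, so the parking condition is
automatic. By \eqref{eq:prime}, only strongly connected subgraphs carry primes.

\begin{example}\label{ex:acyclic}
Let $\Gamma$ be a unit interval graph. All out-neighbors of the largest vertex of $U$ lie
outside $U$, so it suffices to test singletons $U$ in Definition~\ref{def:pf}. The parking
functions on $S$ are the $f$ with $f(v)\le\ed vS$ for all $v$. A root has to be the
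vertex $\max S$, and
\[
 R_S(q)=\prod_{v\in S\setminus\{\max S\}}[\ed vS]_q .
\]
\end{example}

Let $\cC(t)$, $\cP(t)$ and $\cR(t)$ be the sums of $\wt(f)$ over all configurations, all
parking functions and all rooted parking functions, respectively, on all subsets of $V$.
Thus $\cC(t)=\cA(t/(1-q))$ and $\cR(t)=\sum_SR_S\,t^{|S|}y_S$. Identities like the two
below are familiar for complete graphs \cite{Kre80} and for framed quiver moduli
\cite{ER09}.

\begin{lemma}\label{lem:burn}
We have $(1-q)\,t\,\cC'(t)=\cC(t)\cR(t)$ and $\cC(t)=\cC(qt)\cP(t)$. In particular,
$\hI(-t)=\cP(t)^{-1}$.
\end{lemma}
\begin{proof}
The series $t\,\cC'(t)$ enumerates configurations $f$ with a marked vertex $r$. By (T1)
there is a smallest tail containing $r$. By (T2), a tail $T\ni r$ is the smallest one
exactly when $f|_T$ has no proper tail containing $r$. So $f$ factors uniquely as $g*h$,
where $g$ is arbitrary and $h$ is defined at $r$ and has no proper tail containing $r$.
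This condition does not involve the value $h(r)$, so the pairs $(h,r)$ are enumerated by
$\cR(t)/(1-q)$.

For the second identity, let $f$ be a configuration on $S$. Call $U\subseteq S$
\emph{heavy} if $f(u)>\ed u{S\setminus U}$ for all $u\in U$. Equivalently, $f=g*h$ with $g$
a positive configuration on $U$. Unions of heavy sets are heavy, so there is a largest
one. If $U$ is heavy and $U'\subseteq S\setminus U$, then $U\cup U'$ is heavy for $f$ if and
only if $U'$ is heavy for $h$. Hence $U$ is the largest heavy set exactly when $h$ is a
parking function. Positive configurations are enumerated by $\cC(qt)$, which proves the
identity.

Finally, $\hI(-t)=\cC(t)^{-1}\cC(qt)$ by definition.
\end{proof}

\begin{lemma}\label{lem:factor}
If $g$ and $h$ are parking functions on disjoint sets, then so is $g*h$. If $g*h$ is a
parking function, then so is $g$.
\end{lemma}
\begin{proof}
Let $T$ be the domain of $h$. For a set $U$ disjoint from $T$, the parking conditions for
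$g*h$ and for $g$ are the same, since both sides of the inequality differ by $\ed uT$. If
$U$ meets $T$, the condition for $h$ and $U\cap T$ implies the one for $g*h$ and $U$.
\end{proof}

\subsection{Prime factors}

\begin{definition}
A \emph{top} of a parking function $f$ is a tail $T$ such that $f|_T$ is prime. A
\emph{pyramid} is a parking function with exactly one top, and $\tau(f)$ is the size of
that top. A parking function is \emph{split} if it can be written as
$0_{v_1}*\dotsb*0_{v_k}$ for some $k\ge0$.
\end{definition}

The following proposition is where the shape of $\Gamma$ is used.

\begin{proposition}\label{prop:tops}
Let $f$ be a parking function on a nonempty set $S$.
\begin{enumerate}
\item[(a)] There is at least one top.
\item[(b)] Distinct tops are disjoint and no edge joins them. Every union of tops is a tail.
\item[(c)] If $f$ is split, then every top is a single vertex. If moreover $T$ is a union of
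tops and $f=g*f|_T$, then $g$ is split.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take a minimal nonempty tail. If it has at least two elements, it is a top by (T2) and
\eqref{eq:prime}. Otherwise it is some $\{v\}$, which means that $f$ is positive on all
in-neighbors of $v$ in $S$. If $f(v)=0$, then $\{v\}$ is a top. If $f(v)>0$, then
$\{v^+\}$ is a tail by (C2). Since $f$ has a zero, we reach a top by continuing around the
circle.

\medskip
(b) Let $T\ne T'$ be tops. By (T1) and (T2), $T\cap T'$ is a tail of both $f|_T$ and
$f|_{T'}$, so it is empty. Call $U\subseteq T$ \emph{closed} if no edge goes from $U$ to
$T\setminus U$. As $\Gamma[T]$ is strongly connected, only $\emptyset$ and $T$ are closed.
Choose $z\in T$ with $f(z)=0$. Since $T'$ is a tail, $z$ sends no edge to $T'$.

We claim that a vertex $v\in T'$ which receives an edge from $T$ also sends an edge to $T$.
Suppose not, and let $U=\{u\in T:u\to v\}$. If $u\in U$ and $u\to w\in T$, then $w$ and $v$
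are adjacent by (C1), so $w\to v$. Thus $U$ is closed and nonempty, although $z\notin U$.
This contradiction proves the claim, which also holds with $T$ and $T'$ interchanged.

Now let $U$ be the set of vertices of $T$ which send an edge to $T'$. Suppose that $u\in U$,
$u\to v\in T'$ and $u\to w\in T$. By (C1), either $w\to v$ or $v\to w$. In both cases
$w\in U$, using the claim in the second. So $U$ is closed, and as $z\notin U$ it is empty.
By symmetry, no edge joins $T$ and $T'$.

By (C1), the out-neighbors of a vertex therefore meet at most one top. It follows that a
union of tops is a tail.

\medskip
(c) Let $f=0_{v_1}*\dotsb*0_{v_k}$, so that $f(v_i)$ is the number of $j>i$ with
$v_i\to v_j$. Given a top, let $v_i$ be its vertex with the largest index. The set
$\{v_i,\dotsc,v_k\}$ is a tail which meets the top in $\{v_i\}$. By (T1) and (T2), the top
equals $\{v_i\}$. Hence $f(v_i)=0$, and there is no edge $v_i\to v_j$ with $j>i$.

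Suppose that $v_j\to v_i$ for some $j>i$, and take $j$ maximal. Since $\{v_i\}$ is a tail,
$f(v_j)\ge1$, so $v_j\to v_l$ for some $l>j$. By (C1), $v_l$ is adjacent to $v_i$, and hence
$v_l\to v_i$. This contradicts the choice of $j$.

Thus a top is adjacent to no later vertex. Since $0_u*0_v=0_v*0_u$ for non-adjacent $u$ and
$v$, any set of tops can be moved to the end of the product.
\end{proof}

By (a) and Lemma~\ref{lem:factor}, every parking function is a product of primes. In
particular, all parking functions on $S$ are split if $\Gamma[S]$ has no directed cycle.

Let $\cS(t)$ be the sum of $\wt(f)$ over all split parking functions, and put
\[
 \cL(t)=\cI(-t)-\sum_{|T|\ge2}W_T(q)\,t^{|T|}y_T .
\]

\begin{corollary}\label{cor:inversion}
We have $\cP(t)\cL(t)=1$ and $\cS(t)\cI(-t)=1$. Furthermore,
\begin{align*}
 -\cP(t)\;t\frac{d}{dt}\cL(t)&=\sum_{f\text{ pyramid}}\tau(f)\wt(f),\\
 -\cS(t)\;t\frac{d}{dt}\bigl(\cI(-t)\bigr)&=\sum_{f\text{ split pyramid}}\wt(f).
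\end{align*}
\end{corollary}
\begin{proof}
Call a configuration $h$ on $T$ a \emph{layer} if it is prime on each connected component
of $\Gamma[T]$, and let $k(h)$ be the number of components. If some component of a layer
has two or more vertices, then it contains a directed cycle, and $\Gamma[T]$ is connected by
(C3). So a layer is either the zero function on an independent set or a prime on at least
two vertices. Therefore $\cL(t)=\sum_h(-1)^{k(h)}\wt(h)$, summed over all layers.

Consider the pairs $(g,h)$ of a parking function and a layer on disjoint sets. By
Lemma~\ref{lem:factor}, $f=g*h$ is a parking function. Each component of the layer is a tail
of $h$, and hence a top of $f$ by (T2). Conversely, by Proposition~\ref{prop:tops}(b) and
Lemma~\ref{lem:factor}, every set $\cT$ of tops of a parking function $f$ comes from exactly
one such pair.

The contribution of $f$ to $\cP\cL$ is thus $\wt(f)\sum_{\cT}(-1)^{|\cT|}$. By
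Proposition~\ref{prop:tops}(a), it vanishes unless $f$ is empty. The contribution of $f$ to
$-\cP\,t\cL'$ is
\[
 \wt(f)\sum_{\cT}(-1)^{|\cT|-1}\sum_{T\in\cT}|T|
 =\wt(f)\sum_{T\text{ top}}|T|\sum_{\cT\ni T}(-1)^{|\cT|-1}.
\]
The last sum is $1$ if $T$ is the only top, and $0$ otherwise.

By Proposition~\ref{prop:tops}(c), the bijection restricts to one between the pairs
$(f,\cT)$ with $f$ split and the pairs $(g,h)$ with $g$ split and $h$ zero on an independent
set. The same two computations now give the identities for $\cS$.
\end{proof}

\begin{remark}
The order $v_1,\dotsc,v_k$ defines an acyclic orientation of the underlying graph, and
$0_{v_1}*\dotsb*0_{v_k}$ records the number of ascending edges leaving each vertex. At $q=1$
the series $\cI(-t)^{-1}$ counts acyclic orientations \cite{CF69}, so these are in bijection
with split parking functions. In this sense, parking functions play the role for
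$\hchrom_\avec$ that acyclic orientations play for $\chrom_\avec$.
\end{remark}

\section{Expansion of circular LLT polynomials in the power-sum basis}

\subsection{Rooted parking functions}

\begin{theorem}\label{thm:psum}
Let $\avec$ be a circular area sequence of length $n$. Then
\[
 \omega\LLT_\avec(\xvec;q)=\sum_{\lambda\vdash n}(q-1)^{n-\ell(\lambda)}\,
 b_{\avec,\lambda}(q)\frac{\pp_\lambda(\xvec)}{z_\lambda},
 \qquad
 b_{\avec,\lambda}(q)=\sum_{\Svec\in\OP_\lambda}q^{\asc(\Svec)}\prod_iR_{S_i}(q).
\]
Consequently,
$\hat c_{\avec,\lambda}(q)=b_{\avec,\lambda}(q)\prod_i[\lambda_i]_q$ belongs to $\setN[q]$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:burn},
\[
 \cR(t)=(1-q)\,t\frac{d}{dt}\log\cA\Bigl(\frac t{1-q}\Bigr)
 =\sum_{k\ge1}\frac{\pi_k(\cA)}{(q-1)^{k-1}}\,t^k .
\]
Together with \eqref{eq:pihat}, this gives
\[
 \pi_k(\cA)=(q-1)^{k-1}\sum_{|S|=k}R_Sy_S,
 \qquad
 \pi_k(\hI)=[k]_q\sum_{|S|=k}R_Sy_S.
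\]
Now apply \eqref{eq:products}, Lemma~\ref{lem:cauchy} and \eqref{eq:extract}.
\end{proof}

By \cite{PS04}, $R_S(1)$ is the number of spanning trees of $\Gamma[S]$ directed towards a
root. Hence $\hat c_{\avec,\lambda}(1)/z_\lambda$ counts the spanning forests of such trees
in $\Gamma_\avec$ with component sizes $\lambda$.

\subsection{The plethystic relation}

\begin{theorem}\label{thm:pleth}
Let $\avec$ be a circular area sequence of length $n$. Then
\[
 (q-1)^{-n}\,\LLT_\avec[(q-1)\xvec;q]
 =\sum_{F}q^{\asc(F)}\xvec^F\prod_{i\ge1}w_{F^{-1}(i)}(q),
\]
where the sum is over all colorings of $\Gamma_\avec$, and
\[
 w_T(q)=\begin{cases}
 1&\text{if $T$ is independent},\\
 (-1)^{|T|-1}W_T(q)&\text{if $\Gamma[T]$ contains a directed cycle},\\
 0&\text{otherwise.}
 \end{cases}
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:burn} and Corollary~\ref{cor:inversion} give $\hI(-t)=\cP(t)^{-1}=\cL(t)$. If
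$|T|\ge2$ and $\Gamma[T]$ has no directed cycle, then $W_T=0$. Hence
$\hI(t)=\sum_Tw_T\,t^{|T|}y_T$. It remains to take the coefficient of $y_V$ in
$\prod_i\hI(x_i)$, using Lemma~\ref{lem:cauchy}.
\end{proof}

The proper colorings contribute $\chrom_\avec$. In a unit interval graph no other coloring
contributes, and we recover the identity of Carlsson and Mellit.

\subsection{Comparison with the chromatic coefficients}

\begin{theorem}\label{thm:compare}
Let $\avec$ be a circular area sequence of length $n$, and let $\lambda\vdash n$ have $\ell$
parts. Then
\begin{equation}\label{eq:pyramids}
 \hat c_{\avec,\lambda}(q)=\sum_{\Svec\in\OP_\lambda}\ \sum_{(f_1,\dotsc,f_\ell)}
 \tau(f_1)\dotsm\tau(f_\ell)\;q^{\asc(\Svec)+|f_1|+\dotsb+|f_\ell|},
\end{equation}
where $f_i$ ranges over the pyramids on $S_i$. The terms in which every $f_i$ is split add
up to $c_{\avec,\lambda}(q)$. In particular,
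\[
 \hat c_{\avec,\lambda}(q)-c_{\avec,\lambda}(q)\in\setN[q].
\]
\end{theorem}
\begin{proof}
For $\cU\in\{\cI,\hI\}$, the definition of $\pi_k$ gives
\[
 \sum_{k\ge1}\pi_k(\cU)t^k=-\cU(-t)^{-1}\,t\frac d{dt}\bigl(\cU(-t)\bigr).
\]
Since $\hI(-t)=\cL(t)$, Corollary~\ref{cor:inversion} shows that
\[
 \sum_k\pi_k(\hI)t^k=\sum_{f\text{ pyramid}}\tau(f)\wt(f),
 \qquad
 \sum_k\pi_k(\cI)t^k=\sum_{f\text{ split pyramid}}\wt(f).
\]
A split pyramid has $\tau(f)=1$ by Proposition~\ref{prop:tops}(c). Both claims now follow
from Lemma~\ref{lem:cauchy} and \eqref{eq:extract}.
\end{proof}

\begin{corollary}
If $\Gamma_\avec$ has no directed cycle of length at most $\lambda_1$, then
$\hat c_{\avec,\lambda}=c_{\avec,\lambda}$. The equality $\hchrom_\avec=\chrom_\avec$ holds
if and only if $\Gamma_\avec$ has no directed cycle.
\end{corollary}
\begin{proof}
Under the first hypothesis, all $f_i$ in \eqref{eq:pyramids} are split. If there is a
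directed cycle, then the zero function on $V$ is prime by (C3). It is a pyramid which is
not split, so $\hat c_{\avec,(n)}\ne c_{\avec,(n)}$.
\end{proof}

\begin{example}
Let $\avec=(3,2,1,1)$. The roots $1,2,3,4$ contribute $1+q$, $1$, $1+2q$ and
$1+2q+2q^2+q^3$ to $R_V$. Hence
\begin{align*}
 \hat c_{\avec,(4)}&=[4]_q\,(4+5q+2q^2+q^3)=4+9q+11q^2+12q^3+8q^4+3q^5+q^6,\\
 c_{\avec,(4)}&=q+3q^2+8q^3+8q^4+3q^5+q^6.
\end{align*}
The primes on at least two vertices are counted by $W_{14}=W_{124}=W_{134}=1$ and
$W_{1234}=1+q$. The pyramids on $V$ with a prime factor on these four sets contribute
$4q^2+4q^3$, $3q+q^2$, $q+3q^2$ and $4+4q$ to \eqref{eq:pyramids}. Their sum
$4+8q+8q^2+4q^3$ is the difference $\hat c_{\avec,(4)}-c_{\avec,(4)}$.
\end{example}

\subsection{The cycle and the double-complete graph}

Let $C_n$, $n\ge2$, be the directed cycle. Only $T=V$ contains a cycle, and $W_V=1$. So
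Theorem~\ref{thm:pleth} reads
\[
 \hchrom_{C_n}=\chrom_{C_n}+(-1)^{n-1}\pp_n .
\]
This explains the parallel between the two $\ee$-expansions for the cycle in
\cite[Sec.~5]{AP18}. The one for the LLT polynomial is
\[
 \ee_1t+\sum_{n\ge2}\LLT_{C_n}t^n
 =-t\frac d{dt}\log\Bigl(1-\sum_{i\ge1}(q-1)^{i-1}\ee_it^i\Bigr).
\]
With $E(t)=\sum_i\ee_it^i$, the substitution $\LLT\mapsto\hchrom$ turns the argument of the
logarithm into $(qE(t)-E(qt))/((q-1)E(t))$. Subtracting
$t\frac d{dt}\log E(t)=\sum_n(-1)^{n-1}\pp_nt^n$ leaves the chromatic formula
\[
 \sum_{n\ge2}\chrom_{C_n}t^n=-t\frac d{dt}\log\Bigl(1-q\sum_{i\ge2}[i-1]_q\,\ee_it^i\Bigr).
\]

Next, let $B_n$ be the double-complete graph, with $\avec=(n-1,\dotsc,n-1)$. Here
Definition~\ref{def:pf} gives the classical parking functions and Gessel's primes, with
values starting at $0$. Let $P_k(q)=\sum_fq^{|f|}$, summed over the classical parking
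functions of length $k$. Then $R_S=|S|\,P_{|S|-1}$, and Theorem~\ref{thm:psum} gives
\begin{equation}\label{eq:Bn}
 \hat c_{B_n,\lambda}(q)=\binom{n}{\lambda_1,\dotsc,\lambda_\ell}\,
 q^{\sum_{i<j}\lambda_i\lambda_j}\prod_{i=1}^{\ell}\lambda_i\,[\lambda_i]_q\,P_{\lambda_i-1}(q).
\end{equation}
For instance,
$\hat c_{B_5,(5)}=5\,[5]_q\,(1+4q+10q^2+20q^3+30q^4+36q^5+24q^6)$. Read backwards, this is
the polynomial $\tilde c_{(5)}$ computed in \cite[Sec.~6.3]{AP18}.

By \cite{Kre80}, the coefficients of $P_k$ are those of the inversion enumerator of trees in
reverse order, and so they form the $h$-vector of the cographic matroid of $K_{k+1}$. They
are log-concave without internal zeros by \cite{Huh15}. The same then holds for the product
\eqref{eq:Bn}, so all of (A) is true for $B_n$. We have not settled the general case.

\begin{question}
Is $\hat c_{\avec,\lambda}(q)$ unimodal for all $\avec$ and $\lambda$, as conjectured in
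\cite{AP18}?
\end{question}

\section{Schur positivity of the difference}

We write $H\le_{\sch}H'$ if all Schur coefficients of $H'-H$ are polynomials in $q$ with
non-negative coefficients. This order is preserved under multiplication by Schur-positive
functions. By the Pieri rule, $\ee_j\le_{\sch}\ee_\lambda$ for every $\lambda\vdash j$.

\subsection{Unit interval case}

\begin{theorem}\label{thm:schur}
Let $\Gamma_\avec$ be a unit interval graph on $n$ vertices, and write
\[
 \LLT_\avec(\xvec;q)=\sum_{\mu\vdash n}(q-1)^{n-\ell(\mu)}\kappa_\mu(q)\,\ee_\mu(\xvec).
\]
Then
\[
 \chrom_\avec(\xvec;q)\ \le_{\sch}\ \sum_{\mu\vdash n}q^{n-\ell(\mu)}\kappa_\mu(q)\,\ee_\mu(\xvec)
 \ \le_{\sch}\ \LLT_\avec(\xvec;q+1).
\]
\end{theorem}

The proof uses the $g$-functions of Abreu and Nigro \cite{AN23}, with a different indexing.
They proved \eqref{eq:Xg} below, and they obtained the Schur positivity in
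Lemma~\ref{lem:gpos} from the decomposition theorem. We give elementary proofs in our
conventions.

In this subsection $a_n=0$, and we use $m>n$ variables $x_1,\dotsc,x_m$. For $1\le b\le n$,
put
\[
 Z_b=\sum_{\substack{B\subseteq V,\ n\in B\\ |B|=b}}
 q^{\ed B{V\setminus B}}R_B(q)\,\chrom_{V\setminus B},
\]
and define symmetric functions $g_1,\dotsc,g_n$ by the unitriangular system
\begin{equation}\label{eq:defg}
 Z_b=\sum_{j=b}^n\ee_{j-b}\,g_j .
\end{equation}
Let $\chrom^{(c)}$ be the part of $\chrom_V$ coming from the colorings with $F(n)=c$, and
let
\[
 u_j^{(c)}=x_c\,\ee_{j-1}(qx_1,\dotsc,qx_{c-1},x_{c+1},\dotsc,x_m).
\]

\begin{lemma}\label{lem:rooted}
We have $\chrom^{(c)}=\sum_jg_j\,u_j^{(c)}$ for $1\le c\le m$. Consequently,
\begin{equation}\label{eq:Xg}
 \chrom_V=\sum_{j=1}^n[j]_q\,\ee_j\,g_j .
\end{equation}
\end{lemma}
\begin{proof}
Let $\cJ(t)$ be the part of $\cI(t)$ coming from the sets which contain $n$. By the bijection
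in the proof of Corollary~\ref{cor:inversion}, $-\cS(t)\cJ(-t)$ enumerates the split parking
functions whose only top is $\{n\}$. Here all parking functions are split, every top
consists of a zero, and the smallest zero always forms a top. So the condition is that $n$
is the only zero. By Example~\ref{ex:acyclic},
\[
 -\cI(-t)^{-1}\cJ(-t)=\sum_{B\ni n}t^{|B|}y_B
 \prod_{v\in B\setminus\{n\}}\bigl(q+q^2+\dotsb+q^{\ed vB}\bigr).
\]
The map $q\mapsto q^{-1}$, $y_S\mapsto q^{\ed SS}y_S$ is an anti-automorphism of the ring
$\mathscr Y$ which fixes $\cI$ and $\cJ$. Applying it and replacing $t$ by $-t$, we get
\[
 \cJ(t)\cI(t)^{-1}=\sum_{B\ni n}(-1)^{|B|-1}t^{|B|}R_B\,y_B .
\]
Since $\chrom^{(1)}=[y_V]\,\cJ(x_1)\cI(x_1)^{-1}\prod_{i=1}^m\cI(x_i)$, it follows that
\[
 \chrom^{(1)}=\sum_b(-1)^{b-1}x_1^bZ_b
 =\sum_jg_j\sum_{b=1}^j(-1)^{b-1}x_1^b\,\ee_{j-b}=\sum_jg_j\,u_j^{(1)}.
\]

To pass from $c$ to $c+1$, we show that there are polynomials $M$ and $N$, symmetric in $x_c$
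and $x_{c+1}$, such that
\begin{equation}\label{eq:hecke}
 \chrom^{(c)}=x_cM+x_cx_{c+1}N,
 \qquad
 \chrom^{(c+1)}=x_{c+1}M+q\,x_cx_{c+1}N .
\end{equation}
Fix the set $D\ni n$ of vertices colored $c$ or $c+1$, and fix all other colors. The ascents
which do not lie inside $D$ are then determined. By (C1), the components of $\Gamma[D]$ are
directed paths. The two proper colorings of a path, ending in $c$ and in $c+1$, have weights
\begin{align*}
 &(qx_cx_{c+1})^k\,x_c\quad\text{and}\quad(qx_cx_{c+1})^k\,x_{c+1}
 &&\text{for $2k+1$ vertices},\\
 &q^{k-1}(x_cx_{c+1})^k\quad\text{and}\quad q^{k}(x_cx_{c+1})^k
 &&\text{for $2k$ vertices}.
\end{align*}
In both cases the sum is symmetric. As $n$ is the last vertex of its path,
\eqref{eq:hecke} follows.

The pair $u_j^{(c)},u_j^{(c+1)}$ also has the form \eqref{eq:hecke}, with $M=\ee_{j-1}(\xi)$
and $N=\ee_{j-2}(\xi)$ for $\xi=(qx_1,\dotsc,qx_{c-1},x_{c+2},\dotsc,x_m)$. The first equation
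in \eqref{eq:hecke} determines $M$ and $N$, so the first claim follows by induction on $c$.
Summing over $c$ gives \eqref{eq:Xg}, because $\sum_cu_j^{(c)}=[j]_q\,\ee_j$.
\end{proof}

The next proof adapts the cancellation of Gasharov \cite{Gas96} and Shareshian--Wachs
\cite{SW16}.

\begin{lemma}\label{lem:gpos}
Each $g_j$ is Schur-positive.
\end{lemma}
\begin{proof}
Let $\Alt$ denote antisymmetrization in $x_1,\dotsc,x_m$. Put $\delta=(m-1,\dotsc,1,0)$ and
$\beta=\delta-(1^j,0^{m-j})$. Thus $\beta_j=\beta_{j+1}$, and $\beta_i=\beta_{i+1}+1$ for
$i\ne j$. Every exponent vector in $\xvec^\beta u_k^{(j)}$ is weakly decreasing with entries
in $\{0,\dotsc,m-1\}$, so it is killed by $\Alt$ unless it equals $\delta$. The latter occurs
only for $k=j$, with coefficient $q^{j-1}$. By Lemma~\ref{lem:rooted},
\begin{equation}\label{eq:alt}
 q^{j-1}g_j\,\Alt(\xvec^\delta)
 =\sum_{\substack{F\text{ proper}\\F(n)=j}}q^{\asc(F)}\Alt(\xvec^\beta\xvec^F).
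\end{equation}

Write $u\prec v$ if $u<v$ and there is no edge $u\to v$. Note that $u'\le u\prec v\le v'$
implies $u'\prec v'$. For a coloring $F$ in \eqref{eq:alt}, let
\[
 \alpha_i(v)=\beta_i+\#\{u:u\not\prec v,\ F(u)=i\}.
\]
We always have $\alpha_i(v)\ge\beta_{i+1}+1$, since the vertex $n$ is counted when $i=j$.
Call a vertex $v$ of color $i+1\ge2$ \emph{bad} if $\alpha_{i+1}(v)\ge\alpha_i(v)$.

\medskip
\noindent\textbf{There is a bad vertex.}
Let $v$ be the largest one, and let $i+1$ be its color. We claim that
$\alpha_i(v)=\alpha_{i+1}(v)$, and that every $u\not\prec v$ of color $i$ or $i+1$ satisfies
$u\ge v$. For the color $i+1$, the latter holds because $F$ is proper.

Suppose first that there is a next vertex $v'>v$ of color $i+1$. It is not bad, so
\[
 \alpha_{i+1}(v)=\alpha_{i+1}(v')+1\le\alpha_i(v')\le\alpha_i(v)\le\alpha_{i+1}(v).
\]
Equality holds throughout. Hence every $u\not\prec v$ of color $i$ satisfies
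$u\not\prec v'$, and $v\prec v'$ forces $u>v$. If there is no such $v'$, then
$\alpha_{i+1}(v)=\beta_{i+1}+1\le\alpha_i(v)$. Again equality holds, and the only possible
vertex $u\not\prec v$ of color $i$ is $n$. This proves the claim.

Let $D$ be the set of vertices $u\prec v$ of color $i$ or $i+1$. By the claim, no edge joins
$D$ to another vertex of one of these colors. Consider all colorings obtained from $F$ by
recoloring $D$ properly with $i$ and $i+1$. They have the same largest bad vertex and the
same set $D$, since the badness of a vertex $w\ge v$ depends only on the colors of the
vertices $u\not\prec v$. So these classes partition the colorings with a bad vertex. The sum
of $q^{\asc(F)}\xvec^\beta\xvec^F$ over a class is
$(x_ix_{i+1})^{\alpha_i(v)}\,\chrom_D(x_i,x_{i+1};q)$ times a factor free of $x_i$ and
$x_{i+1}$. It is symmetric in these two variables, and is killed by $\Alt$.

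\medskip
\noindent\textbf{There is no bad vertex.}
Write $\xvec^\beta\xvec^F=\xvec^\gamma$. If $v$ is the smallest vertex of color $i+1$, then
$\gamma_{i+1}=\alpha_{i+1}(v)<\alpha_i(v)\le\gamma_i$. If the color $i+1$ is not used, then
$\gamma_{i+1}=\beta_{i+1}<\gamma_i$. So $\gamma$ is strictly decreasing, and
$\Alt(\xvec^\gamma)=\sch_{\gamma-\delta}\Alt(\xvec^\delta)$.

\medskip
Thus \eqref{eq:alt} writes $q^{j-1}g_j$ as a sum of terms $q^{\asc(F)}\sch_{\gamma-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
By \eqref{eq:Xg}, Lemma~\ref{lem:gpos} and \eqref{eq:defg},
\begin{equation}\label{eq:onestep}
 \chrom_V=\sum_j\sum_{b=1}^jq^{b-1}\ee_j\,g_j
 \ \le_{\sch}\ \sum_j\sum_{b=1}^jq^{b-1}\ee_b\,\ee_{j-b}\,g_j
 =\sum_bq^{b-1}\ee_b\,Z_b .
\end{equation}
On the other hand, $\sum_{b=1}^j\ee_b[(q-1)\xvec]\,\ee_{j-b}=(q^j-1)\ee_j$, so \eqref{eq:Xg}
also gives $(q-1)\chrom_V=\sum_b\ee_b[(q-1)\xvec]\,Z_b$. By Theorem~\ref{thm:pleth} we have
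$\chrom_S=\hchrom_S$ for all $S$. Undoing the plethystic substitution, we obtain
\begin{equation}\label{eq:LLTrec}
 \LLT_V=\sum_{B\ni n}(q-1)^{|B|-1}q^{\ed B{V\setminus B}}R_B\,\ee_{|B|}\,\LLT_{V\setminus B}.
\end{equation}
By induction, $\kappa_\mu\in\setN[q]$, as was first shown in \cite{AN21}.

Let $Y_V$ be the middle expression in the theorem, and define $Y_S$ in the same way for
$\Gamma[S]$. By \eqref{eq:LLTrec},
\[
 Y_V=\sum_{B\ni n}q^{|B|-1}q^{\ed B{V\setminus B}}R_B\,\ee_{|B|}\,Y_{V\setminus B},
 \qquad Y_\emptyset=1.
\]
Comparing with \eqref{eq:onestep}, we get $\chrom_V\le_{\sch}Y_V$ by induction on $n$.
Finally,
\[
 \LLT_V(\xvec;q+1)-Y_V
 =\sum_\mu q^{n-\ell(\mu)}\bigl(\kappa_\mu(q+1)-\kappa_\mu(q)\bigr)\ee_\mu
\]
is $\ee$-positive, and hence Schur-positive.
\end{proof}

\begin{remark}
Every $\ee_\mu$ contains $\sch_{1^n}$ once, so \eqref{eq:onestep} is an equality on the
coefficient of $\sch_{1^n}$. By induction, the same holds for the first inequality in
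Theorem~\ref{thm:schur}. It therefore fails if any term $q^d\ee_\mu$ is removed from the
middle expression.
\end{remark}

\subsection{Circular case}

Here we use two recent theorems, both valid for every circular area sequence $\avec$. The
$\ee$-coefficients of $\LLT_\avec(\xvec;q+1)$ lie in $\setN[q]$ \cite[Cor.~2.12]{AD26}, and
those of $\chrom_\avec(\xvec;1)$ are non-negative \cite{Vai26}. Theorem~\ref{thm:compare}
connects them.

\begin{theorem}\label{thm:schurcirc}
For every circular area sequence $\avec$ of length $n$,
\[
 \chrom_\avec(\xvec;1)\ \le_{\sch}\
 \sum_{\lambda\vdash n}\frac{\hat c_{\avec,\lambda}(1)}{z_\lambda}\,\ee_\lambda(\xvec)
 \ \le_{\sch}\ \LLT_\avec(\xvec;2).
\]
\end{theorem}
\begin{proof}
Let $\Psi$ be the algebra homomorphism with $\Psi(\omega\pp_k)=\ee_k$. We have
$\ee_j=\sum_{\lambda\vdash j}\omega\pp_\lambda/z_\lambda$ and
$\sum_{\lambda\vdash j}1/z_\lambda=1$, so
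\[
 \Psi(\ee_j)-\ee_j=\sum_{\lambda\vdash j}\frac{\ee_\lambda-\ee_j}{z_\lambda}
\]
is Schur-positive. Hence $H\le_{\sch}\Psi(H)$ for every $\ee$-positive $H$. Taking
$H=\chrom_\avec(\xvec;1)$ gives
$\chrom_\avec(\xvec;1)\le_{\sch}\sum_\lambda c_{\avec,\lambda}(1)\,\ee_\lambda/z_\lambda$.
The first inequality now follows from Theorem~\ref{thm:compare}.

By Theorem~\ref{thm:psum},
\[
 \LLT_\avec(\xvec;q+1)
 =\sum_\nu q^{n-\ell(\nu)}\,b_{\avec,\nu}(q+1)\frac{\omega\pp_\nu}{z_\nu}.
\]
By Newton's identities, $\omega\pp_\nu$ equals $(\prod_i\nu_i)\,\ee_\nu$ plus a combination of
$\ee_\lambda$ with $\ell(\lambda)>\ell(\nu)$. So the coefficient of
$q^{n-\ell(\lambda)}\ee_\lambda$ in $\LLT_\avec(\xvec;q+1)$ is
$\hat c_{\avec,\lambda}(1)/z_\lambda$. The coefficients of all other terms $q^d\ee_\lambda$
are non-negative, and setting $q=1$ gives the second inequality.
\end{proof}

The proof of Theorem~\ref{thm:schur} starts from a vertex with no outgoing edge, and by (C3)
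a graph with a cycle has none.

\begin{question}
Does Theorem~\ref{thm:schur} hold for every circular area sequence? This would prove (B) in
full.
\end{question}

\end{document}
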